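# A short proof of the Matsushima and Bando–Mabuchi theorems for Kähler–Einstein cone metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that Kähler–Einstein cone metrics of positive curvature are unique up to automorphisms, that the holomorphic vector fields tangent to the divisor are the gradients of eigenfunctions, and that the automorphism group is reductive. The analytic inputs are Hörmander's $L^2$ estimate and two basic properties of the Monge–Ampère operator. The main step is that the difference of two Kähler–Einstein potentials always lies above an eigenfunction.

## 1. Introduction

Let $X$ be a connected projective manifold of dimension $n$, let $D$ be a smooth divisor, and put $M=X\setminus D$. Let $0<\beta<1$, and assume that $-(K_X+(1-\beta)D)$ is ample. The case of angle $2\pi$ is included by taking $D=\emptyset$. (In that case $D$ has to be discarded: the stabilizer of a line in $\mathbb P^2$ is not reductive.)

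A *Kähler–Einstein cone metric* is a closed positive $(1,1)$-current $\omega$ with continuous local potentials such that:

- $\omega$ is a smooth Kähler form on $M$;
- near $D=\{z_1=0\}$ it is quasi-isometric to $|z_1|^{2\beta-2}\,i\,dz_1\wedge d\bar z_1+\sum_{j>1}i\,dz_j\wedge d\bar z_j$;
- $\operatorname{Ric}\omega=\omega+2\pi(1-\beta)[D]$.

On $M$ write $\omega=i\,\omega_{j\bar k}\,dz_j\wedge d\bar z_k$, $\ \Delta f=\omega^{j\bar k}f_{j\bar k}$ and $\operatorname{grad}f=\omega^{j\bar k}f_{\bar k}\,\partial_j$. Put
$$H=\{h\in C^\infty(M,\mathbb R):\ h\text{ is bounded and }\Delta h=-h\}.$$
Let $G$ be the identity component of $\operatorname{Aut}(X,D)$. Its Lie algebra $\mathfrak g$ is the space of holomorphic $(1,0)$-vector fields $V$ on $X$ tangent to $D$, where $V$ acts through the flow of $\operatorname{Re}V=(V+\bar V)/2$. Let $K\subset G$ be the stabilizer of $\omega$, with Lie algebra $\mathfrak k$.

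**Theorem.** *Let $\omega$ be a Kähler–Einstein cone metric.*

**(A)** *The map $\operatorname{grad}:H\otimes\mathbb C\to\mathfrak g$ is an isomorphism and takes $iH$ onto $\mathfrak k$. Thus $\mathfrak g=\mathfrak k\oplus i\mathfrak k$. The group $K$ is compact and $\operatorname{Aut}(X,D)$ is reductive.*

**(B)** *If $\omega'$ is another Kähler–Einstein cone metric with the same angle, then $g^*\omega'=\omega$ for some $g\in G$.*

These are the main results of Li and Zheng [LZ, Theorems 1.1, 3.1 and 1.4]. They assume in addition that $D$ is positive, and they work in Donaldson's space $C^{2,\alpha}_\beta$. We need neither restriction. Section 6 checks that their eigenspace equals $H$.

### Previous proofs

For $D=\emptyset$, (A) is due to Matsushima [Ma] and (B) to Bando and Mabuchi [BM]. Li and Zheng adapt the continuity method and bifurcation analysis of [BM], using Donaldson's Schauder theory [Do].

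The simplest earlier route that I know is Berndtsson's proof of (B) [B2], followed by the deduction of reductivity from uniqueness by Chen, Donaldson and Sun [CDS]. Berman [Be] had given a related proof in the smooth case, and [BBEGZ] treats singular varieties.

Berndtsson joins the two metrics by a weak geodesic $\phi_t$ and observes that the concave function $\log\int e^{-\phi_t}$ is affine. The hard part is this equality case [B2, §§3, 4, 6]. One regularizes the geodesic and the divisor, applies a curvature formula for direct images, and solves an auxiliary equation on every time slice with uniform estimates. One then extracts weak limits and proves that the limiting vector fields are holomorphic in space and in time. The recent work of Li, Sun, Wang and Zhou [LSWZ] refines this scheme and proves uniqueness and reductivity in big classes.

### What is new

The theorem is known; the contribution is the proof. We keep Berndtsson's starting point, but replace the analysis of the equality case by three short arguments at the single metric $\omega$.

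1. A Taylor expansion at $t=0$ shows that the initial velocity of the geodesic is an extremal of the Poincaré inequality of $\omega$ (Lemma 3).
2. An extremal has holomorphic gradient, because the inequality also holds for compactly supported perturbations of $\omega$ and can be differentiated (Proposition 1). No boundary term at $D$ arises. This is also the main step of (A).
3. The flow of this gradient moves the two metrics closer together, so a minimization over $G$ finishes the proof (Section 5).

We do not regularize the metrics or the geodesic, and we use no curvature formula, weak compactness, energy functional or continuity method. We also give short proofs of the concavity theorem and of the properties of the geodesic that we need. The argument does not recover the more general equality theorems of [B2, LSWZ].

## 2. Preliminaries

Let $\mu=\omega^n/\int_M\omega^n$, and let $d\lambda$ denote Lebesgue measure in a chart. The Einstein equation says that locally
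$$\mu=e^{-\varphi}|z_1|^{2\beta-2}\,d\lambda,\qquad \omega=i\partial\bar\partial\varphi,\qquad \varphi\text{ continuous}. \tag{1}$$
The divergence $\operatorname{div}V=\nabla_jV^j$ of a $(1,0)$-field on $M$ is therefore
$$\operatorname{div}V=\partial_jV^j-V\varphi-(1-\beta)V^1/z_1 . \tag{2}$$
In charts disjoint from $D$, set $\beta=1$ in these formulas. We have $\operatorname{div}\operatorname{grad}=\Delta$ and $\mathcal L_{\operatorname{Re}V}\,\mu=(\operatorname{Re}\operatorname{div}V)\,\mu$.

The cone model has three elementary consequences.

- **(C1)** $\omega$ dominates a smooth Kähler form on $X$. Hence holomorphic functions and vector fields that are defined off a divisor and are square integrable for $\omega$ extend to $X$.
- **(C2)** Every $V\in\mathfrak g$ has bounded length $|V|$, since $V^1=O(|z_1|)$.
- **(C3)** There are Lipschitz functions $0\le\chi_N\le1$ with compact support in $M$, eventually equal to $1$ on each compact subset, with $\int|\partial\chi_N|^2d\mu\to0$.

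For (C3), let $s_D$ be a section defining $D$, and truncate $2+N^{-1}\log|s_D|^2$ to $[0,1]$. The integrand is $O(N^{-2}|z_1|^{-2})\,d\lambda$ on $\{e^{-2N}<|s_D|^2<e^{-N}\}$ and vanishes elsewhere, so the integral is $O(1/N)$.

We quote two textbook results.

**Hörmander's estimate** ([De, Corollary 5.3], applied to $-K_Y$). *Let $Y$ be a Stein manifold with a Kähler form $\eta$. Let $\nu$ be a measure, locally of the form $e^{-\Psi}d\lambda$ with $\Psi$ locally bounded and plurisubharmonic (psh). Assume $\operatorname{Ric}\nu:=i\partial\bar\partial\Psi\ge\eta$. Let $P$ be the orthogonal projection of $L^2(\nu)$ onto its holomorphic elements. If $f$ and $\bar\partial f$ are square integrable, then*
$$\int|f-Pf|^2\,d\nu\le\int|\bar\partial f|_\eta^2\,d\nu. \tag{3}$$

Let $M_0\subset M$ be the complement of an ample divisor containing $D$. It is Stein and has full measure. By (C1), holomorphic functions in $L^2(M_0,\mu)$ are constant.

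A function $\psi$ is *$\omega$-psh* if $\varphi+\psi$ is psh in each chart.

**Bedford–Taylor theory** ([BT], [GZ]). *For bounded $\omega$-psh $\psi$, the measure $\operatorname{MA}(\psi)=(\omega+i\partial\bar\partial\psi)^n/\int_M\omega^n$ is a probability measure on $X$ with no mass on $D$. Moreover:*

- **(BT1)** *If $\psi\le\psi'$ are bounded and $\omega$-psh, then $\operatorname{MA}(\psi)\le\operatorname{MA}(\psi')$ on $\{\psi=\psi'\}$.*
- **(BT2)** *If $q$ is continuous on $X$, there is a largest $\omega$-psh function $\psi\le q$, and $\operatorname{MA}(\psi)$ is carried by $\{\psi=q\}$.*

## 3. Proof of (A)

Let $\chi\in C_c^\infty(M,\mathbb R)$, and for small $s$ put $\omega_s=\omega+s\,i\partial\bar\partial\chi$. On $M$ we have $\operatorname{Ric}(e^{-s\chi}\mu)=\omega_s$. So (3), applied on $M_0$, gives the Poincaré inequality
$$\int h^2e^{-s\chi}d\mu-\frac{\big(\int he^{-s\chi}d\mu\big)^2}{\int e^{-s\chi}d\mu}\ \le\ \int|\partial h|^2_{\omega_s}\,e^{-s\chi}d\mu \tag{4}$$
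for every bounded real $h$ whose distributional derivative on $M$ is square integrable. Call such an $h$ *extremal* if
$$\int h\,d\mu=0\qquad\text{and}\qquad\int|\partial h|^2d\mu\le\int h^2d\mu .$$
An extremal function gives equality in (4) at $s=0$.

**Proposition 1.** *The extremal functions are, up to null sets, exactly the elements of $H$. Their gradients lie in $\mathfrak g$.*

*Proof.* For smooth real $h$ on $M$, integration by parts gives
$$\int|\partial(\chi_Nh)|^2d\mu=-\int\chi_N^2\,h\,\Delta h\,d\mu+\int h^2|\partial\chi_N|^2d\mu. \tag{5}$$
If $h\in H$, then (C3) and Fatou's lemma give $\int|\partial h|^2d\mu\le\int h^2d\mu$. It follows that $\int\chi_Nh\,d\mu=\int\langle\partial\chi_N,\partial h\rangle\,d\mu\to0$. So $h$ is extremal.

Conversely, let $h$ be extremal.

*Vary the function.* Perturbing $h$ by test functions in (4), at $s=0$, gives $\Delta h=-h$ weakly on $M$. Thus $h$ is smooth on $M$, and $h\in H$. Put $V=\operatorname{grad}h$, so that $\operatorname{div}V=-h$.

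*Vary the metric.* Both sides of (4) are smooth in $s$ and agree at $s=0$. Their derivatives there must also agree, so
$$\int\Big(\chi_{j\bar k}V^j\overline{V^k}+\chi\,\big(|V|^2-h^2\big)\Big)\,d\mu=0. \tag{6}$$
Since $\operatorname{Ric}\omega=\omega$ on $M$, the Ricci identity gives
$$\nabla_j\nabla_{\bar k}V^j=\partial_{\bar k}\operatorname{div}V+\omega_{j\bar k}V^j=-h_{\bar k}+h_{\bar k}=0 .$$
Also $\nabla_{\bar k}V^j\,\nabla_j\overline{V^k}=|\bar\partial V|^2$, because $\nabla_{\bar k}\nabla_{\bar l}h$ is symmetric. Hence
$$\nabla_j\nabla_{\bar k}\big(V^j\overline{V^k}\big)=\nabla_j\big(\overline{V^k}\,\nabla_{\bar k}V^j-hV^j\big)=|\bar\partial V|^2-|V|^2+h^2 .$$
Integrating by parts twice turns (6) into $\int\chi\,|\bar\partial V|^2d\mu=0$. As $\chi$ is arbitrary, $V$ is holomorphic on $M$. By (C1) it extends to $X$.

*Tangency.* A bounded psh function has its gradient in $L^2_{\rm loc}(d\lambda)$. So (2) and $\operatorname{div}V=-h$ show that $V^1/z_1\in L^2_{\rm loc}(d\lambda)$ across $D$. This forces $V^1=0$ on $D$. ∎

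*Proof of (A).* By Proposition 1, $\operatorname{grad}$ maps $H\otimes\mathbb C$ into $\mathfrak g$. It is injective, because $f=-\operatorname{div}\operatorname{grad}f$ for $f\in H\otimes\mathbb C$.

Given $V\in\mathfrak g$, put $f=-\operatorname{div}V$. By (2), locally on $X$,
$$f=V\varphi+(\text{a holomorphic function}). \tag{7}$$
Thus $\operatorname{grad}f=V$ and $\Delta f=-f$ on $M$.

To see that $f$ is bounded, take $x\in M$ in a relatively compact part of a chart, and let $\gamma(\zeta)$ be the holomorphic integral curve of $V$ with $\gamma(0)=x$. It stays in $M$, and it stays in the chart on a disc whose radius is independent of $x$. On this disc both $\varphi\circ\gamma$ and $\partial_\zeta\partial_{\bar\zeta}(\varphi\circ\gamma)=|V|^2\circ\gamma$ are uniformly bounded, by (C2). The interior gradient estimate for Poisson's equation in a disc then bounds $V\varphi(x)=\partial_\zeta(\varphi\circ\gamma)(0)$. So $f\in H\otimes\mathbb C$, and $\operatorname{grad}$ is onto.

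The metric $\omega$ and the measure $\mu$ determine each other. Hence $V\in\mathfrak k$ if and only if $\operatorname{Re}\operatorname{div}V=0$, that is, $f\in iH$. This gives $\mathfrak g=\mathfrak k\oplus i\mathfrak k$.

The distance defined by $\omega$ extends to $X$ and induces its usual topology, as in the cone model. The group $K$ acts by isometries, and uniform limits of holomorphic maps are holomorphic. So $K$ is compact by the Arzelà–Ascoli theorem.

Finally, $\operatorname{Aut}(X,D)$ is a linear algebraic group: it is the stabilizer of $(X,D)$ in the projective embedding given by a multiple of $-(K_X+bD)$, with $b$ rational and close to $1-\beta$. Since $\mathfrak g=\mathfrak k\oplus i\mathfrak k$, the compact group $K$ is Zariski dense in $G$. Reductivity follows by Weyl's unitary trick. ∎

## 4. Two lemmas on plurisubharmonic paths

A *psh path* is a family $(u_t)_{0\le t\le1}$ of functions on $X$ such that $u_0=0$, $\ |u_t-u_s|\le C|t-s|$, and $U(x,w)=u_{\operatorname{Re}w}(x)$ is $\omega$-psh on $X\times\{0<\operatorname{Re}w<1\}$. Each function $t\mapsto u_t(x)$ is then convex, so the one-sided derivatives $\dot u_0,\dot u_1$ exist and are bounded. Put
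$$Z(t)=\int e^{-u_t}d\mu .$$

The first lemma is a case of Berndtsson's theorem [B1]. Its proof is in the spirit of Brascamp–Lieb [BL] and, like [DNWZ], applies the $L^2$ estimate on the total space.

**Lemma 2.** *For every psh path, $\log Z$ is concave.*

*Proof.* Let $A$ be the annulus $\{0<\operatorname{Re}w<1\}/2\pi i\mathbb Z$, and write $t=\operatorname{Re}w$. Fix $c\in\mathbb R$, $N>0$ and $0<\varepsilon<1$. On the Stein manifold $M_0\times A$, the measure
$$\nu=e^{-(1-\varepsilon)u_t-N(t-c)^2}\,\mu\otimes d\lambda(w)$$
satisfies $\operatorname{Ric}\nu\ge\eta:=\varepsilon\omega+\frac N2\,i\,dw\wedge d\bar w$.

Apply (3) to the function $t$. Both $t$ and $\nu$ are invariant under rotations of $A$, hence so is the holomorphic function $Pt$. It is therefore independent of $w$. It lies in $L^2(M_0,\mu)$, so it is constant. Since $|\bar\partial t|^2_\eta=1/(2N)$, the variance of $t$ for the normalized measure $\nu$ is at most $1/(2N)$.

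Letting $\varepsilon\to0$, we get $\operatorname{Var}(t)\le1/(2N)$ for the probability measure on $[0,1]$ proportional to $Z(t)e^{-N(t-c)^2}dt$. Consequently
$$Z_N(c)=\sqrt{N/\pi}\int_0^1Z(t)\,e^{-N(t-c)^2}dt$$
satisfies $(\log Z_N)''=-2N+4N^2\operatorname{Var}(t)\le0$. As $Z$ is continuous, $Z_N\to Z$ on $(0,1)$ when $N\to\infty$. ∎

**Lemma 3.** *If a psh path has $Z\equiv1$, then $h=\dot u_0$ is extremal.*

*Proof.* As $t\to0$, the quotients $u_t/t$ converge boundedly to $h$. Since $Z\equiv1$,
$$\int u_t\,d\mu=\int\big(e^{-u_t}-1+u_t\big)\,d\mu=\frac{t^2}2\int h^2d\mu+o(t^2). \tag{8}$$
Dividing by $t$ gives $\int h\,d\mu=0$.

Let $W$ be a smooth $(1,0)$-field with compact support in $M$. Evaluating the positive current $\omega+i\partial\bar\partial U$ on the field $2\partial_w-W$ gives, in the sense of distributions,
$$\ddot u_t-2\operatorname{Re}(W\dot u_t)+|W|^2+(u_t)_{j\bar k}W^j\overline{W^k}\ \ge\ 0 .$$
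Off the support of $W$ this is just convexity in $t$. Integrate against $\mu$ and move the space derivatives onto $W$. With $T=\nabla_j\nabla_{\bar k}(W^j\overline{W^k})$, the result says that the continuous function
$$p(t)=\int u_t\,d\mu+2\int_0^t\!\!\int u_s\operatorname{Re}\operatorname{div}W\,d\mu\,ds+\int_0^t(t-s)\int\big(|W|^2+u_sT\big)\,d\mu\,ds$$
is convex. By (8) and bounded convergence,
$$p(t)=\frac{t^2}{2}\int\big(h^2+2h\operatorname{Re}\operatorname{div}W+|W|^2\big)\,d\mu+o(t^2).$$
A convex function with $p(0)=p'(0)=0$ is nonnegative, so the last integral is nonnegative. Applying this to all complex multiples of $W$ gives
$$\Big|\int h\operatorname{div}W\,d\mu\Big|\le\|h\|_{L^2(\mu)}\,\|W\|_{L^2(\mu)} .$$
By the Riesz representation theorem, $\partial h$ is square integrable and $\|\partial h\|_{L^2(\mu)}\le\|h\|_{L^2(\mu)}$. ∎

## 5. Proof of (B)

Let $\omega'$ be a second Kähler–Einstein cone metric, with normalized volume measure $\mu'$. By (1), there is a continuous function $u$ on $X$ with
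$$\mu'=e^{-u}\mu,\qquad\omega'=\omega+i\partial\bar\partial u .$$
In particular $\operatorname{MA}(0)=\mu$ and $\operatorname{MA}(u)=\mu'$.

**Proposition 4.** *There is $h\in H$ with $\min_Xu\le h\le u$ on $M$.*

The path below is the weak geodesic, written as a Legendre transform of envelopes as in [RW, DR]. For the use of contact sets, compare [Da, DL]. No result from these papers is needed.

*Proof.* Let $a=\min u$ and $b=\max u$. For $\tau\in[a,b]$, let $\psi_\tau$ be the largest $\omega$-psh function below $\min(0,u-\tau)$. Then $\psi_a=0$, $\ \psi_b=u-b$, and $|\psi_\tau-\psi_{\tau'}|\le|\tau-\tau'|$. Define
$$u_t=\max_{a\le\tau\le b}\,(\psi_\tau+t\tau).$$
This is uniformly Lipschitz in $t$. As a function of $(x,w)$ it is a uniform limit of finite maxima of $\omega$-psh functions, so it is $\omega$-psh. The choice $\tau=a$ and the identity $\psi_\tau+t\tau=(1-t)\psi_\tau+t(\psi_\tau+\tau)$ give
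$$ta\le u_t\le tu. \tag{9}$$
The choice $\tau=b$ then gives $u_1=u$. Thus $(u_t)$ is a psh path with $Z(0)=Z(1)=1$.

By (BT2), the probability measure $\operatorname{MA}(\psi_\tau)$ is carried by $\{\psi_\tau=0\}\cup\{\psi_\tau=u-\tau\}$.

- On the first set $\operatorname{MA}(\psi_\tau)\le\mu$, by (BT1). Also $u_t\ge t\tau$ there, so $\dot u_0\ge\tau$.
- On the second set $\operatorname{MA}(\psi_\tau)\le\mu'$, by (BT1). Also $u_t\ge u-(1-t)\tau$ there, so $\dot u_1\le\tau$.

Hence $1\le\mu\{\dot u_0\ge\tau\}+\mu'\{\dot u_1\le\tau\}$, that is,
$$\mu'\{\dot u_1>\tau\}\le\mu\{\dot u_0\ge\tau\}.$$
Both velocities take values in $[a,b]$. Integrating over $\tau\in[a,b]$ therefore gives
$$-Z'(1)=\int\dot u_1\,d\mu'\le\int\dot u_0\,d\mu=-Z'(0).$$
So the slope of $\log Z$ at $1$ is at least its slope at $0$. By Lemma 2, $\log Z$ is affine, and hence $Z\equiv1$.

By Lemma 3 and Proposition 1, $\dot u_0$ agrees almost everywhere with some $h\in H$. By (9) and continuity, $a\le h\le u$ on $M$. ∎

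If $G$ is trivial, the proof is already complete: $H=0$ gives $u\ge0$, and $\int e^{-u}d\mu=1$ gives $u=0$. In general we maximize $\min u$ over the orbit, with a penalty term as in Ekeland's variational principle [Ek].

*Proof of (B).* For $g\in G$, the metric $g^*\omega'$ is again a Kähler–Einstein cone metric. Write
$$g^*\mu'=e^{-u_g}\mu,\qquad m(g)=\sup_M\,(-u_g).$$
Since $\int e^{-u_g}d\mu=1$, we have $m(g)\ge0$, and $m(g)=0$ implies $u_g=0$, that is, $g^*\omega'=\omega$. The function $m$ is lower semicontinuous, being the supremum of the continuous functions $g\mapsto-u_g(x)$, $x\in M$.

By (A), $H$ is finite dimensional. Choose a left-invariant Riemannian metric on $G$, with distance $d$, scaled so that
$$\|\operatorname{grad}h\|_{\mathfrak g}\le\frac14\int|h|\,d\mu\qquad\text{for all }h\in H.$$
Closed balls in $G$ are compact, so $m(\cdot)+d(\mathrm{id},\cdot)$ attains its minimum at some $g$. Put $m_0=m(g)$. We show that $m_0=0$.

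Proposition 4, applied to $g^*\omega'$, gives $h\in H$ with $-m_0\le h\le u_g$. Since $h$ has mean zero, $\int|h|\,d\mu\le2m_0$. So $V=\operatorname{grad}h$ satisfies $\|V\|_{\mathfrak g}\le m_0/2$.

Let $\sigma_s\in G$ be the flow of $\operatorname{Re}V$, and write $\sigma_s^*\mu=e^{-v_s}\mu$. From $\operatorname{div}V=-h$ we get $\dot v_s=h\circ\sigma_s$ and $\ddot v_s=|V|^2\circ\sigma_s$. By (C2), for $0\le s\le1$,
$$v_s\le sh+Cs^2\le s\,u_g+Cs^2 .$$
Since $u_{g\sigma_{-s}}=(u_g-v_s)\circ\sigma_{-s}$, it follows that
$$m(g\sigma_{-s})\le(1-s)\,m_0+Cs^2 .$$
On the other hand, $d(\mathrm{id},g\sigma_{-s})\le d(\mathrm{id},g)+s\,m_0/2$. Minimality of $g$ now gives $0\le-s\,m_0/2+Cs^2$ for all $s\in(0,1]$. Hence $m_0=0$. ∎

## 6. The formulation in Hölder spaces

The proof of the Theorem is complete. This section only matches it with the notation of [LZ]. There $\omega$ has potentials in Donaldson's space $C^{2,\alpha}_\beta$, where $0<\alpha<\min(1,\beta^{-1}-1)$, and the eigenspace is $H\cap C^{2,\alpha}_\beta$. We check that this is all of $H$.

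For such a metric, Donaldson's linear theory says that $\Delta:C^{2,\alpha}_\beta\to C^\alpha_\beta$ is Fredholm of index zero, with image the functions of mean zero [Do, §4]. Let $h\in H$. Since $\partial\varphi$ is of class $C^\alpha_\beta$ and $\operatorname{grad}h$ is tangent to $D$, formula (7) shows that $h\in C^\alpha_\beta$. As $h$ has mean zero, there is $\tilde h\in C^{2,\alpha}_\beta$ with $\Delta\tilde h=-h$. The difference $h-\tilde h$ is bounded and harmonic on $M$, so it is constant by (5) and (C3). Thus $h\in C^{2,\alpha}_\beta$.
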